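\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\dz}{\partial_z}
\newcommand{\dw}{\partial_w}

\title[Superintegrable systems in the plane: a short proof]
{A short proof of the algebraic geometric classification of superintegrable systems in the Euclidean plane}
\author{Claude}
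\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kress and Schöbel showed that the non-degenerate second order superintegrable systems in the complex Euclidean plane are parametrised by a projective variety with a linear isometry action, and they determined its points and components. We give a short, self-contained proof. The equations of the variety are obtained from the commutator of two Bertrand-Darboux operators. They are solved by showing that the Killing tensors of a system either share an axis of reflection or have a linear combination which depends on only one null coordinate. The splitting of the associated ternary cubic and the twelve normal forms follow. We also amend one assertion of the original structure theorem.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

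\subsection{Superintegrable systems}

A natural Hamiltonian on a surface is second order superintegrable if it has two further independent integrals which are quadratic in the momenta. The system is non-degenerate if the quadratic parts of these integrals are compatible with a four-parameter family of potentials. For the complex Euclidean plane, such systems were listed up to isometry by Kalnins, Kress, Pogosyan and Miller \cite{KKPM}. Kress and Schöbel \cite{KS} assembled them into a projective variety and attached to each of them a cubic $D(z,w)$ whose zero set contains the singularities of the potentials.

\subsection{Motivation}

The cubic $D$ always splits into linear factors. In \cite{KS} this emerges from a sequence of eliminations, and the classification is then built on it. We look for a geometric reason. The curve $D=0$ is traced out by the foci of the coordinate webs belonging to the system. We shall see that each non-isotropic component of this curve is an axis of symmetry of all these webs. This fact gives the classification almost at once.

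\subsection{Results}

We prove the three theorems of \cite{KS}, whose numbering we quote from the arXiv version.
\begin{enumerate}
\item The non-degenerate free superintegrable systems, together with two degenerate points, form a projective variety $\V$ with explicit equations and a linear isometry action (Theorem~\ref{thm:variety}; \cite[Theorem~3.1]{KS}).
\item The points of $\V$ are given by an explicit list, and $D$ splits for each of them (Theorem~\ref{thm:solution}; \cite[Lemma~4.1, Theorem~4.5]{KS}).
\item The variety has six irreducible components. Four of them are birational to varieties of cubics, and the other two project centrally onto planes (Theorem~\ref{thm:structure}; \cite[Theorem~5.6]{KS}).
\end{enumerate}
In \cite[Theorem~5.6]{KS} the four birational maps are said to be regular, and to be isomorphisms away from two curves. Read literally this is false, as Remark~\ref{rem:amend} shows. We prove that it holds for the closures of their graphs, and that the maps themselves are isomorphisms away from two planes. We do not revisit the singular loci of the varieties of cubics or the table of potentials in \cite{KS}.

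\subsection{Comparison to prior work}

The Grassmannian setting, the polynomials $D,A,B$, their Plücker identities and the names of the classes are taken from \cite{KS}. There the equations of $\V$ are obtained by substitution into the integrability conditions of \cite{KKM}, which come from prolonging a non-linear system for six structure functions. The polynomials $A$ and $B$ are then eliminated, the resulting equation for $D$ is differentiated repeatedly, and the splitting is proved in four cases. Finally the equation is solved for a factorised ansatz and $A,B$ are recovered. A later tensorial treatment by Kress, Schöbel and Vollmer \cite{KSV} extends the equations to surfaces of constant curvature, again by prolonging structure tensors and with the help of computer algebra. Our proof uses no structure functions, no separate equation for $D$ and no ansatz.

Testing the compatibility of two scalar equations by their bracket is a classical idea, developed in general by Kruglikov and Lychagin \cite{KL}. We prove the linear case we need directly. Foci of Killing tensors were used in \cite{AMS,SY} to characterise the Kepler and Smorodinsky-Winternitz potentials. We have not found the reflection argument of Lemma~\ref{lem:axis} in the literature. Our treatment of the inverse maps in Section~\ref{sec:variety} follows \cite{KS} in recovering two Plücker coordinates from $D$.

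\subsection{Method}

Modulo the metric, a Killing tensor is a pair of quadratic polynomials $p(z)$, $q(w)$ with the same leading coefficient (Section~\ref{sec:preliminaries}). Its Bertrand-Darboux operator is the difference of two ordinary differential operators. The commutator of two such operators is therefore easy to compute, and it is the only obstruction to non-degeneracy (Section~\ref{sec:conditions}). Along the curve $D=0$ the obstruction reduces to $q\,dz^2=p\,dw^2$, and differentiating this twice shows that the curve is straight (Section~\ref{sec:solution}). Apart from elementary facts on varieties, the only result we quote is the Frobenius theorem.

%======================================================================
\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Killing tensors and Bertrand-Darboux operators}

Let $z,w$ be null coordinates on the complex plane, with momenta $\xi,\eta$. Functions are holomorphic and locally defined. Put
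\[
H=\xi\eta+V(z,w),\qquad F=p\,\xi^2-r\,\xi\eta+q\,\eta^2+U,
\]
where $p,q,r,U$ are functions of $z,w$. The cubic and linear parts of $\{F,H\}=0$ are
\begin{gather}
p_w=q_z=0,\qquad r_w=p_z,\qquad r_z=q_w,\label{eq:Killing}\\
U_w=2pV_z-rV_w,\qquad U_z=2qV_w-rV_z.\label{eq:U}
\end{gather}
Equations \eqref{eq:Killing} are solvable for $r$ exactly when $p''(z)=q''(w)$, in which case both sides are constant. The constant of integration in $r$ corresponds to adding a multiple of $H$ to $F$. So the Killing tensors modulo the metric form the five-dimensional space
\[
\K=\bigl\{(p,q)\in\C[z]\times\C[w] : p''=q''\bigr\}.
\]
Equations \eqref{eq:U} are solvable for $U$ exactly when $EV=0$, where
\[
E=\bigl(2p\,\dz^2+3p'\dz\bigr)-\bigl(2q\,\dw^2+3q'\dw\bigr)
\]
is the \emph{Bertrand-Darboux operator} of $(p,q)$.

The isometry group is generated by the translations, the rotations $(z,w)\mapsto(\lambda z,w/\lambda)$ and the \emph{conjugation} $z\leftrightarrow w$. It acts linearly on $\K$ through its action on the tensors $p\,\dz\otimes\dz+q\,\dw\otimes\dw$.

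\subsection{Non-degeneracy}

\begin{definition}
A \emph{free superintegrable system}, or \emph{pencil}, is a two-dimensional subspace $\Pi=\langle(p_1,q_1),(p_2,q_2)\rangle$ of $\K$. Its \emph{potentials} are the solutions of $E_1V=E_2V=0$. It is \emph{non-degenerate} if the values of $V,V_z,V_w,V_{zw}$ can be prescribed arbitrarily at each point of some non-empty open set.
\end{definition}

This is the four-parameter condition which underlies \cite{KKM,KS}. It is invariant under isometries. Functional independence of the integrals is automatic, see Remark~\ref{rem:independence}.

\subsection{Plücker coordinates}

To a basis of $\Pi$ we attach the polynomials
\[
D=q_1p_2-p_1q_2,\qquad A(w)=q_1q_2'-q_1'q_2,\qquad B(z)=p_1'p_2-p_1p_2'.
\]
In \cite{KS} the last two are called $A_z$ and $B_w$. Expanding gives
\[
D=\sum_{0\leqslant i,j\leqslant2}a_{ij}z^iw^j,\qquad
A=a_{21}w^2+2a_{20}w+a_{30},\qquad
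B=a_{12}z^2+2a_{02}z+a_{03},
\]
with $a_{22}=0$. The other ten $a_{ij}$ are, up to sign, the $2\times2$ minors of the coefficient matrix of the basis. They are thus the Plücker coordinates of $\Pi$ in $G_2(\K)\subset\P(\Lambda^2\K)$. Conjugation exchanges $z$ with $w$ and $A$ with $B$, up to an overall sign.

From $p_i''=q_i''$ and the Plücker relation for four vectors in $\C^2$ we get
\begin{equation}\label{eq:Pluecker}
D_{zz}=A',\qquad D_{ww}=B',\qquad AB=D_zD_w-DD_{zw}.
\end{equation}
The derivatives of the last identity are
\begin{equation}\label{eq:Pluecker'}
DA''=D_wA'-AB',\qquad DB''=D_zB'-A'B.
\end{equation}

If $B=0$, then $p_1$ and $p_2$ are linearly dependent, so we may take
\begin{equation}\label{eq:B=0}
(p_1,q_1)=(0,\ell),\qquad \deg\ell\leqslant1,\qquad D=\ell\,p_2.
\end{equation}
Suppose now that $D=0$. Then $AB=0$ by \eqref{eq:Pluecker}, so up to conjugation we have \eqref{eq:B=0} with $p_2=0$. Hence $\Pi$ is $o=\langle(0,1),(0,w)\rangle$ or its conjugate $\bar o$. These are the two \emph{degenerate points}. They are indeed degenerate, since the potentials of $o$ satisfy $V_w=0$. The only non-zero coordinate of $o$ is $a_{30}$.

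%======================================================================
\section{The superintegrability conditions}
\label{sec:conditions}

\subsection{The commutator}

Let $D\neq0$. We work on the open set where $D$ does not vanish, and products of operators denote composition. Put
\begin{align*}
X&=q_1E_2-q_2E_1=2D\dz^2+3D_z\dz-3A\dw,\\
Y&=p_1E_2-p_2E_1=2D\dw^2+3D_w\dw-3B\dz.
\end{align*}
Conversely, the operator of any $(p,q)\in\Pi$ satisfies
\begin{equation}\label{eq:DE}
DE=pX-qY,
\end{equation}
so the potentials are the solutions of $XV=YV=0$.

Write $S\equiv T$ if $S-T$ is a linear combination, with functions as coefficients, of
\[
X,\quad Y,\quad\dz X,\quad\dw X,\quad\dz Y,\quad\dw Y.
\]
The leading terms of these six operators are $2D$ times the six monomials of order two or three other than $\dz\dw$. Hence each operator of order at most three is congruent to exactly one combination of $1,\dz,\dw,\dz\dw$. We call this combination its \emph{reduction}.

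\begin{lemma}\label{lem:Frobenius}
The pencil is non-degenerate if and only if $[E_1,E_2]\equiv0$. In that case each choice of $\mathbf v=(V,V_z,V_w,V_{zw})$ at a point with $D\neq0$ determines a unique potential, which continues analytically along all paths avoiding $D=0$.
\end{lemma}

\begin{proof}
Reducing the first derivatives of the components of $\mathbf v$ turns $XV=YV=0$ into an equivalent linear system $d\mathbf v=\Omega\mathbf v$. The coefficients of $\Omega$ are rational, with poles only on $D=0$. By the Frobenius theorem, the initial values are free on an open set exactly when the mixed derivatives of $\mathbf v$, computed from the system, agree identically. The last assertion then holds as well.

For $V,V_z,V_w$ the mixed derivatives agree by construction. For $V_{zw}$ the condition is $\dw R_1\equiv\dz R_2$, where $R_1,R_2$ are the reductions of $\dz^2\dw$ and $\dz\dw^2$. Up to function multiples of $X$ and $Y$, we have $\dz^2\dw-R_1=(2D)^{-1}\dw X$ and $\dz\dw^2-R_2=(2D)^{-1}\dz Y$. Therefore
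\[
2D\,(\dw R_1-\dz R_2)\equiv\dz^2Y-\dw^2X.
\]
On the other hand, \eqref{eq:DE} gives
\[
DE_1E_2\equiv2\bigl(p_1p_2\,\dz^2X-p_1q_2\,\dz^2Y-q_1p_2\,\dw^2X+q_1q_2\,\dw^2Y\bigr),
\]
and antisymmetrising yields $[E_1,E_2]\equiv2(\dz^2Y-\dw^2X)$.
\end{proof}

\begin{lemma}\label{lem:commutator}
We have $D^2[E_1,E_2]\equiv15\,(\Phi\,\dz-\Psi\,\dw)$, where
\begin{equation}\label{eq:PhiPsi}
\begin{aligned}
\Phi&=D\,(3A'B+D_zB')-2B\,(AD_w+D_z^2),\\
\Psi&=D\,(3AB'+D_wA')-2A\,(BD_z+D_w^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The product of $2q_1\dw^2+3q_1'\dw$ and $2q_2\dw^2+3q_2'\dw$ is
\[
4q_1q_2\,\dw^4+(14q_1q_2'+6q_1'q_2)\,\dw^3+(16q_1q_2''+15q_1'q_2')\,\dw^2+9q_1'q_2''\,\dw.
\]
The same formula holds in $z$, and operators in different variables commute. Hence
\[
[E_1,E_2]=\bigl(8A\dw^3+16A'\dw^2+9A''\dw\bigr)-\bigl(8B\dz^3+16B'\dz^2+9B''\dz\bigr).
\]
Multiply by $D$ and remove the third derivatives by means of
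\begin{align*}
\dz X&=2D\dz^3+5D_z\dz^2+3A'\dz-3A\dz\dw,\\
\dw Y&=2D\dw^3+5D_w\dw^2+3B'\dw-3B\dz\dw.
\end{align*}
The terms in $\dz\dw$ cancel, leaving
\begin{align*}
D[E_1,E_2]\equiv{}&(16DA'-20AD_w)\,\dw^2+(9DA''-12AB')\,\dw\\
&-(16DB'-20BD_z)\,\dz^2-(9DB''-12A'B)\,\dz.
\end{align*}
Multiply by $D$ again and remove the second derivatives by means of $X$ and $Y$. The coefficient of $\dz$ becomes
\[
3B\,(8DA'-10AD_w)+3D_z\,(8DB'-10BD_z)-D\,(9DB''-12A'B),
\]
which equals $15\Phi$ by \eqref{eq:Pluecker'}. The coefficient of $\dw$ is $-15\Psi$ by conjugation.
\end{proof}

\subsection{The equations of the variety}

The coefficients of $\Phi$ and $\Psi$, as polynomials in $z,w$, are cubic forms in the Plücker coordinates. They vanish at $o$ and $\bar o$. The two lemmas therefore prove the first main result.

\begin{theorem}\label{thm:variety}
The non-degenerate free superintegrable systems, together with the two degenerate points, form the projective variety
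\[
\V=\{\Pi\in G_2(\K):\Phi=\Psi=0\}\subset\P(\Lambda^2\K).
\]
It is invariant under the linear action of the isometry group. The potentials of each $\Pi\in\V\setminus\{o,\bar o\}$ form a four-dimensional space, and their singularities lie on the curve $D=0$.
\end{theorem}

The initial values at a fixed point $(z_0,w_0)$ trivialise these four-dimensional fibres over the open subset $D(z_0,w_0)\neq0$ of $\V$.

\begin{remark}
The equations $\Phi=\Psi=0$ are the two cubic conditions of \cite[Section~3.1]{KS}. The quartic condition listed with them is $\frac12D\Phi_z=0$, so our variety is theirs. Indeed, \eqref{eq:Pluecker} and \eqref{eq:Pluecker'} give
\begin{align*}
\tfrac12D\Phi_z&=D\,(2DA'B'-A'BD_z-AB'D_w-ABD_{zw})\\
&=2D^2D_{zz}D_{ww}-BDD_zD_{zz}-ADD_wD_{ww}-ABD_zD_w+A^2B^2.
\end{align*}
\end{remark}

\begin{remark}\label{rem:independence}
If $D\neq0$ and $V$ is not constant, then $H,F_1,F_2$ are functionally independent. Up to conjugation there is a point with $DV_z\neq0$. Choose the integrals so that $(p,q,r)$ takes the values $(1,0,0)$ and $(0,1,0)$ there. At this point and for $\xi=0$, Equations \eqref{eq:U} give $dF_1=(q_1'\eta^2+2V_z)\,dw$. Modulo $dz$ and $dw$ we have $dH=\eta\,d\xi$ and $dF_2=2\eta\,d\eta$. These forms are independent for generic $\eta$.
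\end{remark}

%======================================================================
\section{Solution and normal forms}
\label{sec:solution}

\subsection{The axis of symmetry}

A point lies on $D=0$ exactly when $p$ and $q$ both vanish there for some non-zero member of the pencil, that is, when it is a focus of that member. We call the lines $z=\mathrm{const}$ and $w=\mathrm{const}$ \emph{isotropic}. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:axis}
Let $\Pi\in\V$ with $AB\neq0$. Then the curve $D=0$ has an irreducible component which is not an isotropic line. Every such component is a straight line $w=mz+k$ with $m\neq0$, and
\[
q(mz+k)=m^2p(z)\qquad\text{for all }(p,q)\in\Pi.
\]
In other words, the reflection in this line fixes every member of the pencil.
\end{lemma}

\begin{proof}
If there were no such component, then $D=f(z)g(w)$, and \eqref{eq:Pluecker} would give $AB=0$. So let $\Gamma$ be one. Neither $z$ nor $w$ is constant on $\Gamma$. At a generic point of $\Gamma$ we thus have $AB\neq0$, and $D_zD_w=AB\neq0$ by \eqref{eq:Pluecker}. Near this point $\Gamma$ is a graph $w=w(z)$ with slope $m(z)=-D_z/D_w\neq0$.

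On $\Gamma$, the equation $\Phi=0$ reads $AD_w=-D_z^2$. The coefficient of $\dw$ in \eqref{eq:DE} gives the identity $Dq'=pA+qD_w$, so $pA+qD_w=0$ on $\Gamma$. Eliminating $A$, we obtain
\[
q=m^2p\qquad\text{along $\Gamma$, for all $(p,q)\in\Pi$.}
\]
Differentiate along $\Gamma$, divide by $m$, and differentiate again:
\[
q'=2m'p+mp',\qquad mq''=2m''p+3m'p'+mp''.
\]
Since $p''=q''$, we are left with $2m''p+3m'p'=0$. This holds for both $p_1$ and $p_2$, whose Wronskian $-B$ is non-zero. Hence $m'=0$.
\end{proof}

\subsection{The list of solutions}

\begin{theorem}\label{thm:solution}
The variety $\V$ consists of the following pencils and the conjugates of those in the last two rows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cllll}
\toprule
\text{class}&\text{basis}&D&A&B\\
\midrule
(1,1,1)&(Z,mW),\ (Z^2,W^2)&ZW(mZ-W)&mW^2&-Z^2\\
(0,11,0)&(1,m^2),\ (Z^2,W^2)&m^2Z^2-W^2&2m^2W&-2Z\\
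(0,1,0)&(1,m^2),\ (Z,mW)&m(mZ-W)&m^3&-1\\
(11,0,1)&(0,W),\ (p,cW^2)&pW&cW^2&0\\
(11,0,0)&(0,1),\ (p,cw^2+tw)&p&2cw+t&0\\
\bottomrule
\end{array}
\]
Here $Z=z-z_0$, $W=w-w_0$, $m\neq0$, and $p(z)$ has degree at most two with $p''=2c$. We require $p\neq0$ in the fourth row and $(p,t)\neq(0,0)$ in the fifth. In particular, $D$ is always a product of linear factors.
\end{theorem}

\begin{proof}
Suppose first that $AB=0$. Up to conjugation $B=0$, so that
\[
\Phi=0,\qquad\Psi=D_w\,(DA'-2AD_w),
\]
and $\Pi$ has the form \eqref{eq:B=0}. If $\Pi$ contains $(0,1)$, then $D_w=0$ and there is no condition. This is the fifth row. Otherwise $\Pi=\langle(0,W),(p,cW^2+t)\rangle$ with $p\neq0$. Then $D=pW$, $A=cW^2-t$ and $\Psi=2tp^2$. The condition is $t=0$, which is the fourth row.

Now let $\Pi\in\V$ with $AB\neq0$. By a rotation and a translation, move a line given by Lemma~\ref{lem:axis} to $w=z$. Then $p$ and $q$ are the same polynomial for every member, so $\Pi$ is a two-dimensional space of polynomials of degree at most two. It contains a non-zero element of degree at most one. A translation along the line therefore brings it to
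\[
\langle z,z^2+t\rangle,\qquad\langle1,z^2\rangle\qquad\text{or}\qquad\langle1,z\rangle.
\]
In the first case $D=(z-w)(zw-t)$. Lemma~\ref{lem:axis} excludes a hyperbola, so $t=0$. Undoing the isometry gives the first three rows.

Conversely, these three pencils satisfy $\Phi=0$, as one reads off from
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lllll}
\Pi&D&B&3A'B+D_zB'&AD_w+D_z^2\\
\midrule
\langle z,z^2\rangle&zw(z-w)&-z^2&-2zw(5z-w)&w^2(z-w)(5z-w)\\
\langle1,z^2\rangle&z^2-w^2&-2z&-16z&4(z^2-w^2)\\
\langle1,z\rangle&z-w&-1&0&0
\end{array}
\]
They are self-conjugate, so $\Psi=0$ as well. By invariance, the first three rows lie in $\V$.
\end{proof}

Regarding $D$ as a ternary cubic, we have attached three projective lines, counted with multiplicity, to each non-degenerate system. By Theorem~\ref{thm:variety} they carry the singularities of its potentials.

\subsection{Normal forms}

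\begin{corollary}\label{cor:normal}
There are twelve isometry classes of non-degenerate free superintegrable systems. They are listed in Table~\ref{tab:normal}.
\end{corollary}

\begin{proof}
Each of the first three rows is a single orbit. In the other two, translations, rotations and scaling bring $p$ to $z^2-1$, $z^2$, $z$ or $1$. In the fourth row we can take $w_0=0$, and the case $p=1$ is conjugate to a pencil of the fifth. In the fifth row a translation of $w$ gives $t=0$ if $c\neq0$, and a rotation gives $t\in\{0,1\}$ if $c=0$. The resulting pencils are distinguished by their line arrangements and by whether $A=B=0$.
\end{proof}

%======================================================================
\section{The structure of the variety}
\label{sec:variety}

For a class $\kappa$ in Theorem~\ref{thm:solution}, let $\V_\kappa$ be its Zariski closure. The conjugates of the last two classes are denoted by $(1,0,11)$ and $(0,0,11)$. The projection $\pi\colon(D,A,B)\mapsto D$ forgets the coordinates $a_{30}$ and $a_{03}$. It is regular on $\V\setminus\{o,\bar o\}$. Let $\D_\kappa$ be the closure of the image of $\V_\kappa$.

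Thus $\D_{(11,0,0)}$ is the projective plane of polynomials $D=p(z)$. It contains the rational curves
\[
\D_{(1,0,0)}=\{\alpha z+\beta\},\qquad\D_{(2,0,0)}=\{(\alpha z+\beta)^2\}.
\]
Each meets its conjugate, $\D_{(0,0,1)}$ or $\D_{(0,0,2)}$ respectively, in the point $D=1$.

\begin{theorem}\label{thm:structure}
The variety $\V$ has six irreducible components,
\[
\V_{(1,1,1)},\quad\V_{(0,11,0)},\quad\V_{(11,0,1)},\quad\V_{(1,0,11)},\quad\V_{(11,0,0)},\quad\V_{(0,0,11)},
\]
all of dimension three.
\begin{enumerate}
\item The last two are linear spaces, on which $\pi$ is the central projection from $o$ and from $\bar o$ respectively.
\item For each of the first four, $\pi\colon\V_\kappa\dashrightarrow\D_\kappa$ is birational. It is an isomorphism over the complement of the planes $\D_{(11,0,0)}\cup\D_{(0,0,11)}$.
\item The inverse map is regular outside $\D_{(2,0,0)}\cup\D_{(0,0,2)}$ for $\kappa=(0,11,0)$, and outside $\D_{(1,0,0)}\cup\D_{(0,0,1)}$ in the other three cases. Equivalently, the projection from the closure of the graph of $\pi|_{\V_\kappa}$ to $\D_\kappa$ is an isomorphism over the complement of these curves.
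\end{enumerate}
\end{theorem}

\begin{proof}
The pencil $\langle z+t,(z+t)^2\rangle=\langle1+z/t,\,z+z^2/t\rangle$ tends to $\langle1,z\rangle$ as $t\to\infty$. So the orbit $(0,1,0)$ lies in $\V_{(1,1,1)}$, and the six sets cover $\V$. The remaining rows of Theorem~\ref{thm:solution} are finite-to-one parametrised by irreducible threefolds, with parameters $(m,z_0,w_0)$, $([p],w_0)$ or $[p:t]$. The six sets are therefore irreducible of dimension three. They are distinct, because their generic points have different pairs $(\deg A,\deg B)$. Hence they are the components.

(i) The fifth row is the projective space with coordinates $(a_{20}:a_{10}:a_{00}:a_{30})$, and $\pi$ forgets the last of these.

(ii) Put $N=D_zD_w-DD_{zw}$. By \eqref{eq:Pluecker} we have $AB=N$ and $AB'=N_z$, so $\Psi=0$ becomes
\[
2AD_w^2=3DN_z+DD_wD_{zz}-2ND_z.
\]
Near any cubic with $D_w\neq0$, evaluating this at a suitable point $(z,w)$ expresses $a_{30}$ as a regular function of $D$, homogeneous of degree one. Likewise $a_{03}$ is regular where $D_z\neq0$. Outside the two planes both conditions hold, and we obtain a regular inverse $\sigma$ of $\pi$. It maps this open part of $\D_\kappa$ into $\V_\kappa$, because the image of $\V_\kappa$ is dense.

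(iii) Up to conjugation, it remains to consider a point $D=p(z)$ of $\D_\kappa$ outside the stated curves. Then $p$ is not constant, so $a_{03}$ is regular there. The case $\kappa=(1,0,11)$ does not occur, since $D_{zz}=0$ on $\D_{(1,0,11)}$. In the other cases, Theorem~\ref{thm:solution} shows that $d\,a_{30}=n$ on $\V_\kappa$, where
\begin{equation}\label{eq:dn}
(d,n)=
\begin{cases}
(a_{21},\ a_{20}^2)&\text{for }\kappa=(1,1,1),\ (11,0,1),\\
(a_{01},\ 4a_{00}a_{20}-a_{10}^2)&\text{for }\kappa=(0,11,0).
\end{cases}
\end{equation}
At our point $d=0$ and $n\neq0$. In the coordinates $(D:a_{30}:a_{03})$, the map $\sigma=(dD:n:d\,a_{03})$ is thus regular there, with value $o$.
\end{proof}

\begin{remark}\label{rem:amend}
Theorem~5.6 of \cite{KS} asserts that the maps in (ii) are regular on all of $\V_\kappa$, and are isomorphisms over the complement of the curves in (iii). Neither assertion holds without passing to the graph. For any monic quadratic $p$, the fourth row contains
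\[
D=p(z)(\varepsilon w+1),\qquad A=(\varepsilon w+1)^2/\varepsilon,\qquad B=0.
\]
As $\varepsilon\to0$ this point tends to $o$, while $D$ tends to $p$. So $o\in\V_{(11,0,1)}$, and $\pi$ has no continuous extension to it. Moreover, $p$ lies in $\D_{(11,0,1)}$ but has no preimage in $\V_{(11,0,1)}$, by \eqref{eq:dn}. The same happens in the first two rows with $m=-w_0=1/\varepsilon$, where $D$ tends projectively to $Z(Z-1)$ and to $Z^2-1$. The argument in \cite{KS} concerns the inverse maps, and for these its conclusion is (iii).
\end{remark}

%======================================================================
\appendix
\section{Table of normal forms}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllll}
\toprule
basis&$D$&$A$&$B$&label\\
\midrule
$(z,w),\ (z^2,w^2)$&$zw(z-w)$&$w^2$&$-z^2$&E16\\
$(1,1),\ (z^2,w^2)$&$z^2-w^2$&$2w$&$-2z$&E1\\
$(1,1),\ (z,w)$&$z-w$&$1$&$-1$&E2\\
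\midrule
$(0,w),\ (z^2-1,w^2)$&$(z^2-1)w$&$w^2$&$0$&E19\\
$(0,w),\ (z^2,w^2)$&$z^2w$&$w^2$&$0$&E17\\
$(0,w),\ (z,0)$&$zw$&$0$&$0$&E20\\
\midrule
$(0,1),\ (z^2-1,w^2)$&$z^2-1$&$2w$&$0$&E7\\
$(0,1),\ (z^2,w^2)$&$z^2$&$2w$&$0$&E8\\
$(0,1),\ (z,w)$&$z$&$1$&$0$&E9\\
$(0,1),\ (z,0)$&$z$&$0$&$0$&E11\\
$(0,1),\ (1,w)$&$1$&$1$&$0$&E10\\
$(0,1),\ (1,0)$&$1$&$0$&$0$&E3\\
\bottomrule
\end{tabular}
\bigskip
\caption{The twelve isometry classes. The labels are those of \cite{KKPM}, as matched in \cite{KS}.}
\label{tab:normal}
\end{table}

\end{document}
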